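\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{times,hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem{prop}{Proposition}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\bbZ}{\mathbf{Z}}
\newcommand{\bbN}{\mathbf{N}}
\newcommand{\bbR}{\mathbf{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\s}{\sigma}

\begin{document}

\title{Convergence of non-commuting ergodic averages beyond nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The double ergodic averages
\[\frac{1}{N}\sum_{n=1}^{N} f(S^nx)g(T^nx) \qquad (N\ge 1)\]
converge in $L^2$ when $S$ and $T$ generate a nilpotent group, but every finitely generated solvable group of exponential growth contains a pair for which they can diverge. We determine exactly which pairs these are in any countable group that has a homomorphism to $\bbZ$ with nilpotent kernel. The averages converge in every action if and only if $S$ and $T$ have different images in $\bbZ$ or generate a virtually nilpotent group. When the kernel is abelian, we also prove convergence for any number of transformations with distinct images. This classifies all convergent tuples in the groups $\mathrm{BS}(1,q)$ for $q\ge 2$ and in lamplighter groups.

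The proofs of convergence start from Walsh's reduction, and then let the parameter created by that reduction move. The counterexamples are Gaussian.
\end{abstract}

This note concerns the double ergodic averages
\begin{equation}\label{eq:aves}
\frac{1}{N}\sum_{n=1}^{N} f(S^nx)g(T^nx) \qquad (x \in X,\ N\ge 1)
\end{equation}
and their analogues with more factors. Here $S$ and $T$ are invertible transformations that preserve a probability measure $\mu$ on $X$, and $f$ and $g$ are bounded, real and measurable. We ask which algebraic relations between $S$ and $T$ force these averages to converge in $L^2(\mu)$.

Commutativity is enough~\cite{ConLes84}, and so is nilpotency of the group generated by $S$ and $T$~\cite{BerLei02}. With any number of factors, convergence was proved for the powers of one transformation in~\cite{HosKra05,Zie07}, and for commuting transformations in~\cite{Tao08}. Walsh~\cite{Wal12} then proved it for all polynomial sequences in a nilpotent group.

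In the other direction, Bergelson and Leibman~\cite{BerLei04} showed that every finitely generated solvable group of exponential growth has an action, and two elements, for which~\eqref{eq:aves} diverges. Nilpotency is therefore usually regarded as the natural limit of the theory: see, for instance,~\cite{Mir26}. The known results that go past it make assumptions about the dynamics, rather than about the group:
\begin{itemize}
\item[a.] One of the transformations may be required to have a special structure, such as quasi-discrete spectrum~\cite{LesRitdelaRue03}.
\item[b.] The two transformations may be required to be disjoint~\cite{Ber85} or spectrally singular~\cite{Ass05}.
\item[c.] One transformation may be required to have entropy zero, provided the other is iterated along a non-linear polynomial~\cite{FraHos23}.
\end{itemize}
For the linear averages~\eqref{eq:aves}, entropy zero does not help: see Austin~\cite{Aus24} and Huang, Shao and Ye~\cite{HuaShaYe24}.

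However, the theorem of Bergelson and Leibman only provides \emph{some} bad pair in each group. It does not say whether such pairs are the rule or the exception. We settle this for nilpotent-by-cyclic groups, and find that they are the exception. Below, an action is always by measure-preserving transformations of a probability space.

\begin{thm}
Let $G$ be a countable group, let $\deg:G\to\bbZ$ be a homomorphism whose kernel $K$ is nilpotent, and let $S,T\in G$.
\begin{itemize}
\item[i.] If $\deg S\ne\deg T$, then the averages~\eqref{eq:aves} converge in $L^2$ for every action of $G$ and all bounded $f$ and $g$.
\item[ii.] If $\deg S=\deg T$, then the same conclusion holds if and only if $S$ and $T$ generate a virtually nilpotent group. When they do not, there are a Gaussian action of $G$ and a bounded function $f=g$ for which even the integrals of~\eqref{eq:aves} diverge.
\item[iii.] Suppose that $K$ is abelian. If $T_1,\dots,T_k\in G$ have distinct non-zero degrees and $v_1,\dots,v_l$ are polynomial sequences in $K$, then the averages
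\[\frac{1}{N}\sum_{n=1}^N\ \prod_{i=1}^k f_i(T_i^nx)\prod_{j=1}^l g_j(v_j(n)x)\]
converge in $L^2$ for every action of $G$ and all bounded $f_i$ and $g_j$.
\end{itemize}
\end{thm}

As usual, a polynomial sequence in a group is a finite product of sequences $n\mapsto v^{p(n)}$, where $v$ is in the group and $p$ is an integer-valued polynomial.

For many groups of exponential growth the theorem decides every tuple. Let $G$ be a Baumslag--Solitar group $\mathrm{BS}(1,q)$ with $q\ge2$, a wreath product $A\wr\bbZ$ with $A$ abelian, or a group $\bbZ^d\rtimes\bbZ$ defined by a hyperbolic matrix. Then the multiple averages of distinct elements $T_1,\dots,T_k$ converge in every action if and only if no two of them have the same non-zero degree. For instance, in the group of affine maps of $\bbZ[1/2]$, the triple $2z$, $4z+1$, $8z+5$ always gives convergence, and the pair $2z$, $2z+1$ does not.

The theorem also applies to skew products. Let $R$ be an invertible measure-preserving transformation of $Y$, let a countable abelian group $\Lambda$ act on $\Omega$, and let
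\[T_i(y,\omega):=(R^{p_i}y,\phi_i(y)\omega)\qquad (1\le i\le k),\]
where $p_1,\dots,p_k$ are distinct integers. Then the multiple averages of $T_1,\dots,T_k$ converge for arbitrary measurable maps $\phi_i:Y\to\Lambda$, with no relation among them. When $k=2$, the group $\Lambda$ may be nilpotent.

\begin{rmk}
Proposition~\ref{prop:red} below is Walsh's reduction~\cite{Wal12}, in an infinitary form close to Austin's proof by couplings~\cite{Aus15}. Walsh's theorem itself is also used. The counterexamples in part (ii) rest on a lacunary sequence in an abelian quotient, in the spirit of~\cite{BerLei04}, and pass from Hilbert space to a Gaussian system as in~\cite{Aus24}. The new steps are Propositions~\ref{prop:pair} and~\ref{prop:many}.
\end{rmk}

The difficulty is that Walsh's reduction replaces the pair $(S,T)$ by the pairs $(S,T^mST^{-m})$. These have equal degrees, so for a fixed $m$ they are typically of the divergent kind. We therefore keep $m$ as a coordinate of the space. The new function then evolves in the same way under several different transformations, most of which move $m$, and we can choose among them.

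It is convenient to allow finitely additive integrals. By a \emph{space} we mean a set $W$ with an algebra $\A$ of bounded real functions that contains the constants, and a positive linear functional $\int$ on $\A$ such that $\int 1=1$. The resulting Hilbert space is $L^2(W)$. A \emph{transformation} of $W$ is a bijection that preserves $\A$ and $\int$. By the theorems of Gelfand and Riesz, the uniform closure of $\A$ is the algebra of continuous functions on a compact space that carries a Radon probability measure, and any group of transformations of $W$ acts there by measure-preserving homeomorphisms. So the ergodic theorems of von Neumann and Walsh hold on any space. We say that a sequence of functions \emph{converges on average} if its Ces\`aro averages converge in $L^2(W)$.

Fix a non-principal ultrafilter on $\bbN$, and write $\lim_r$ for limits along it. Any sequence of positive integers $N_r\to\infty$ defines an \emph{extension} $W':=W\times\bbZ\times\bbN$. Its algebra $\A'$ consists of the bounded functions $\phi$ such that $\phi(\cdot,m,r)\in\A$ for all $m$ and $r$, and its integral is
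\[\int\phi:=\lim_r\frac{1}{N_r}\sum_{m=1}^{N_r}\int\phi(\cdot,m,r).\]
No transformation will move $r$, so we usually omit it. If $d\in\bbZ$ and each $R_m$ is a transformation of $W$, then $(w,m)\mapsto(R_mw,m+d)$ is a transformation of $W'$.

\begin{prop}\label{prop:red}
Let $T$ be a transformation of a space $W$, and let $(P_n)_{n\in\bbZ}$ be a uniformly bounded sequence in $\A$. Suppose that the sequence of functions
\begin{equation}\label{eq:gram}
(w,m)\mapsto P_n(w)P_{m+n}(T^{-m}w)\qquad(n\ge1)
\end{equation}
converges on average in every extension $W'$. Then $P_n\cdot(f\circ T^n)$ converges on average for every $f\in L^2(W)$.
\end{prop}

\begin{proof}
We may assume that $|P_n|\le1$. Then the operators
\[A_Nf:=\frac1N\sum_{n=1}^NP_n\cdot(f\circ T^n)\]
are contractions, so the $f$ for which $A_Nf$ converges form a closed subspace $C$. Let $f$ be orthogonal to $C$. It suffices to show that $A_Nf\to0$, for then $f\in C$ and hence $f=0$.

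Suppose instead that $\|A_{N_r}f\|_2\ge\varepsilon>0$ along a sequence $N_r\to\infty$. Choose $f'\in\A$ with $\|f-f'\|_2\le\varepsilon/2$, and let $b_r:=A_{N_r}f'$. These functions lie in $\A$, are uniformly bounded, and satisfy $\langle A_{N_r}f,b_r\rangle\ge\varepsilon^2/2$.

Let $W'$ be the extension defined by $(N_r)_r$. For $\phi\in\A'$, let $E\phi\in L^2(W)$ be the weak limit, along the ultrafilter, of $N_r^{-1}\sum_{m=1}^{N_r}\phi(\cdot,m,r)$. By convexity, $\|E\phi\|_2\le\|\phi\|_2$. Define
\[D:=E\big[b_r(T^{-m}w)P_m(T^{-m}w)\big].\]
Then $\langle f,D\rangle=\lim_r\langle A_{N_r}f,b_r\rangle>0$. On the other hand, replacing $m$ by $m+n$ changes the $r^{\mathrm{th}}$ average over $m$ by only $O(n/N_r)$, and so
\[P_n\cdot(D\circ T^n)=E\big[b_r(T^{-m}w)\,P_n(w)P_{m+n}(T^{-m}w)\big].\]
The first factor inside $E$ is bounded and does not depend on $n$. By hypothesis, it follows that $D\in C$. This contradicts the choice of $f$.
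\end{proof}

We first apply this to two transformations. The next proposition needs no homomorphism and no normality.

\begin{prop}\label{prop:pair}
Let $S$ and $T$ be invertible measure-preserving transformations of $(X,\mu)$, and let $a$ and $b$ be distinct non-zero integers. Suppose that the transformations
\[h(j):=T^{-bj}S^{aj}\qquad(j\in\bbZ)\]
all lie in a nilpotent group $K$ of measure-preserving transformations. Then the averages~\eqref{eq:aves} converge in $L^2(\mu)$.
\end{prop}

\begin{proof}\emph{Step 1.}\quad A \emph{system of variables} consists of:
\begin{itemize}
\item a space $U$ whose algebra contains every bounded function;
\item functions $u_0,\dots,u_D:U\to\bbZ$;
\item for each $i$, a transformation $\s_i$ of $U$ that adds a non-zero constant to $u_i$ and leaves the other variables unchanged.
\end{itemize}
We write $u=(u_0,\dots,u_D)$. The product $U\times X$ is a space, with the algebra of bounded functions that are measurable in $x$. We integrate first over $X$ and then over $U$.

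Consider a triple $(\ell_1,\ell_2,\gamma)$, where $\ell_1$ and $\ell_2$ are linear forms in $u$ with integer coefficients and $\gamma:\bbZ^{D+1}\to K$ is any map. Call it \emph{good} if, for every system of variables and all bounded measurable $F_1,F_2:\bbZ\times X\to\bbR$, the sequence
\begin{equation}\label{eq:triple}
F_1(\ell_1(u)+n,x)\,F_2(\ell_2(u)+n,\gamma(u)x)
\end{equation}
converges on average along every increasing arithmetic progression of values of $n$. To check this for progressions of difference $d$, it suffices to check it for all progressions whose difference is some chosen multiple of $d$.

It is enough to prove that
\begin{equation}\label{eq:start}
(au_0,\ bu_0,\ h(u_0))
\end{equation}
is good. Indeed, take $U=\bbZ$ with an invariant mean, let $u_0$ be the identity, and let $F_1(y,x):=f(S^yx)$ and $F_2(y,x):=g(T^yx)$. Then~\eqref{eq:triple} equals $f(S^nx')g(T^nx')$, where $x'=S^{au_0}x$. This change of variable preserves $\mu$ for each value of $u_0$, so the resulting averages are Cauchy in $L^2(U\times X)$ exactly when~\eqref{eq:aves} is Cauchy in $L^2(\mu)$.

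\vspace{7pt}

\emph{Step 2.}\quad If $\ell$ is a non-zero form, then $(\ell,\ell,1)$ is good. To see this, given $d$, choose a power $\s$ of some $\s_i$ which adds a positive multiple $e$ of $d$ to $\ell(u)$. Along a progression of difference $e$, the sequence $(F_1F_2)(\ell(u)+n,x)$ is the orbit of one function under $\s\times\mathrm{id}$. So von Neumann's theorem applies.

\vspace{7pt}

\emph{Step 3.}\quad Suppose that $u_i$ has a non-zero coefficient in $\ell_1$, and let $\delta:=\ell_2-\ell_1$. Introduce a new variable $u_{D+1}$, and let $u'$ be the result of replacing $u_i$ by $u_{D+1}$ in $u$. We call
\begin{equation}\label{eq:derived}
\big(\ell_2(u),\ \ \ell_2(u)+\delta(u')-\delta(u),\ \ \gamma(u')\gamma(u)^{-1}\big)
\end{equation}
the triple \emph{derived at} $u_i$. We claim that if it is good, then so is $(\ell_1,\ell_2,\gamma)$.

Fix $U$, $F_1$, $F_2$ and $d$. Choose a power $\s$ of $\s_i$ which adds a positive multiple $e$ of $d$ to $\ell_1(u)$, and let $\kappa$ be the constant that it adds to $u_i$. Along the progression $n=n_0+eq$, the first factor in~\eqref{eq:triple} is the orbit of $F_1(\ell_1(u)+n_0,x)$ under $\s\times\mathrm{id}$. So we apply Proposition~\ref{prop:red} to that transformation and the sequence
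\[P_q:=F_2(\ell_2(u)+n_0+eq,\gamma(u)x).\]

Any extension of $U\times X$ has the form $U'\times X$, where $U'$ is an extension of $U$. Define $u_{D+1}:=u_i-\kappa m$ on $U'$. This makes $U'$ a system of variables, with the following transformations:
\begin{itemize}
\item for $u_j$ with $j\ne i,D+1$, apply $\s_j$ and fix $m$;
\item for $u_i$, apply $\s$ and add $1$ to $m$;
\item for $u_{D+1}$, fix the point of $U$ and add $1$ to $m$.
\end{itemize}
Applying $\s^{-m}$ turns $u$ into $u'$, and $em=\ell_1(u)-\ell_1(u')$. Therefore the $q^{\mathrm{th}}$ term of the sequence~\eqref{eq:gram} is
\[F_2(\ell_2(u)+n,\gamma(u)x)\,F_2(\ell_1(u)+\delta(u')+n,\gamma(u')x),\qquad n=n_0+eq.\]
Now substitute $\gamma(u)^{-1}x$ for $x$. This is a transformation of $U'\times X$, and it produces a sequence of the form~\eqref{eq:triple} for the triple~\eqref{eq:derived}. That sequence converges on average, so Proposition~\ref{prop:red} proves the claim.

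\vspace{7pt}

\emph{Step 4.}\quad It remains to reach a triple as in Step 2 from~\eqref{eq:start} by finitely many derivations. We first derive repeatedly at $u_0$, in order to build up a supply of variables.

Let $c:=b-a$, which is not zero. An induction using~\eqref{eq:derived} shows that after $t\ge1$ such derivations we have
\[\ell_1=a_tu_0+c\sum_{i=1}^{t-1}(-1)^{i-1}u_i\qquad\hbox{and}\qquad \delta=(-1)^{t-1}c\,(u_t-u_0),\]
where $a_t=b$ for odd $t$ and $a_t=a$ for even $t$. Since $a_t\ne0$, the next derivation at $u_0$ is always allowed.

Let $s$ be the nilpotency class of $K$, and stop at $t=s+2$. Each of $u_1,\dots,u_{s+1}$ now has a non-zero coefficient in both $\ell_1$ and $\ell_2$, and does not appear in $\delta$. Derive once at each of these $s+1$ variables, in order. After the first of these derivations both forms are equal to $\ell_2$, and after that they do not change. So all of these derivations are allowed, and we arrive at a triple $(\ell,\ell,\gamma)$ with $\ell\ne0$.

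\vspace{7pt}

\emph{Step 5.}\quad We finish by showing that this last $\gamma$ is identically $1$.

At every stage, $\gamma$ is a word in the elements $h(u_j)$. Regard it as a word in a free group with one letter $y_j$ for each variable $u_j$. For $1\le i\le s+1$, let $y_i'$ be the letter of the variable introduced by the derivation at $u_i$. That derivation replaces the current word $\omega$ by $\omega'\omega^{-1}$, where $\omega'$ is $\omega$ with $y_i'$ in place of $y_i$. The result becomes trivial when $y_i'$ is identified with $y_i$. The later derivations substitute only for other letters, so they preserve this property.

Change basis in the free group by using $z_i:=y_i'y_i^{-1}$ in place of $y_i'$. The final word becomes trivial when any one of $z_1,\dots,z_{s+1}$ is set equal to $1$. Hence every non-constant monomial in its Magnus expansion involves all $s+1$ of these letters, and so has degree at least $s+1$. By Magnus' theorem~\cite[Chapter 5]{MKS}, the word lies in the $(s+1)^{\mathrm{th}}$ term of the lower central series. It therefore evaluates to $1$ in $K$.

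The final triple is good by Step 2, and so~\eqref{eq:start} is good by Step 3.
\end{proof}

With more than two factors, the number of factors grows at each reduction. If the kernel is abelian, then the extension carries two commuting copies of the group, and this allows a different induction. To close it we must allow several commuting actions from the start.

\begin{prop}\label{prop:many}
Let $G_1,\dots,G_D$ be groups, each with a homomorphism $\deg$ to $\bbZ$ whose kernel is abelian. Suppose that they act on a space $W$, that these actions commute with one another, and that they all normalize a nilpotent group $V$ of transformations of $W$.

Let $T_1,\dots,T_k$ be a list that consists of $k_b$ elements of $G_b$ for each $b$, and suppose that the elements taken from any one group have distinct non-zero degrees. Let $v_1,\dots,v_l$ be polynomial sequences in $V$. Then
\[\prod_{i=1}^k f_i(T_i^nw)\prod_{j=1}^l g_j(v_j(n)w)\]
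converges on average for all $f_i,g_j\in\A$.
\end{prop}

\begin{proof}\emph{Step 1.}\quad We argue by induction on the weight $\sum_b(2^{k_b}-1)$. If it is zero, then $k=0$ and the assertion is Walsh's theorem.

Otherwise we may assume that $T:=T_k$ is taken from $G_1$. Let $p:=\deg T$, and let $P_n$ be the product of all the factors except $f_k(T^nw)$. By Proposition~\ref{prop:red}, it suffices to show that~\eqref{eq:gram} converges on average in any extension $W'$.

\vspace{7pt}

\emph{Step 2.}\quad Let $H$ be the subgroup of those $R\in G_1$ whose degree is divisible by $p$, and write $d(R):=(\deg R)/p$. Define two actions of $H$ on $W'$ by
\begin{align*}
R\cdot(w,m)&:=(Rw,\ m+d(R)),\\
R\ast(w,m)&:=(T^{m-d(R)}RT^{-m}w,\ m-d(R)).
\end{align*}
The second is an action because, in terms of $y=T^{-m}w$, it is $(y,m)\mapsto(Ry,m-d(R))$.

These two actions commute. Indeed, let $R,R'\in H$, and let $\theta_m:=T^{m-d(R')}R'T^{-m}$. Then $\theta_m$ and $T^{-d(R)}R$ both have degree zero, so they commute, and hence
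\[R\theta_mR^{-1}=T^{d(R)}\theta_mT^{-d(R)}=\theta_{m+d(R)}.\]
This is exactly the identity $R\cdot(R'\ast(w,m))=R'\ast(R\cdot(w,m))$.

Let $G_2,\dots,G_D$ act on $W'$ through the coordinate $w$, fixing $m$. They commute with each other and with both actions of $H$.

Finally, let $V'$ be the group of all maps $v:\bbZ\to V$, acting by $(w,m)\mapsto(v(m)w,m)$. It is nilpotent. All the actions above normalize it, because each of their elements translates $m$ and moves $w$ by a transformation, depending only on $m$, that normalizes $V$.

\vspace{7pt}

\emph{Step 3.}\quad Let $I$ be the set of $i<k$ for which $T_i$ is taken from $G_1$, and write $p_i:=\deg T_i$ for $i\in I$. Let $Q$ be a positive integer divisible by $p$ and by each of the non-zero integers $p-p_i$. It suffices to prove convergence on average along each progression $n=n_0+Qq$. We examine the factors of~\eqref{eq:gram} as sequences in $q$.
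\begin{itemize}
\item If $i<k$ and $i\notin I$, then $T_i$ commutes with $T$. So
\[f_i(T_i^nw)f_i(T_i^{m+n}T^{-m}w)\]
is the orbit of a single function on $W'$ under $T_i^Q$.

\item If $i\in I$, then $f_i(T_i^nw)$ is the orbit of a single function under $T_i^Q$ in the first action of $H$. The degrees $Qp_i$ are distinct and non-zero.

\item If $i\in I$, let $\phi_i(w,m):=f_i(T_i^{m+n_0}T^{-m}w)$. For any integer $t$ we have $d(T_i^{pt})=tp_i$, and so
\[\phi_i\big(T_i^{pt}\ast(w,m)\big)=f_i\big(T_i^{m+n_0+t(p-p_i)}T^{-m}w\big).\]
Therefore $f_i(T_i^{m+n}T^{-m}w)$ is the orbit of $\phi_i$ under $T_i^{pQ/(p-p_i)}$ in the second action of $H$. The degrees $pQp_i/(p-p_i)$ are non-zero, and they are distinct because $z\mapsto z/(p-z)$ is injective.

\item The factor $g_j(v_j(n)w)$ is a function evaluated along a polynomial sequence in $V'$. So is $g_j(v_j(m+n)T^{-m}w)$, where the function is $g_j(T^{-m}w)$ and the $q^{\mathrm{th}}$ element of $V'$ is
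\[m\mapsto T^mv_j(m+n_0+Qq)T^{-m}.\]
This sequence is polynomial in $q$. To see this, write each exponent that appears in $v_j(m+n_0+Qq)$ as $\sum_ec_e(m)\binom{q}{e}$, where the $c_e(m)$ are integers.
\end{itemize}

\vspace{7pt}

\emph{Step 4.}\quad Along each progression, the sequence~\eqref{eq:gram} thus has the form in the statement, for the groups $H,H,G_2,\dots,G_D$ and $V'$. Each copy of $H$ contributes $k_1-1$ elements, and the numbers $k_2,\dots,k_D$ are unchanged. Since
\[2(2^{k_1-1}-1)<2^{k_1}-1,\]
the weight has decreased, and the inductive hypothesis applies.
\end{proof}

The last ingredient is the Hilbert-space form of the counterexamples.

\begin{prop}\label{prop:bad}
Let $G$ and $K$ be as in the theorem. Suppose that $S$ and $T$ have the same degree and generate a group that is not virtually nilpotent. Then there is a positive definite function $\phi:G\to[0,1]$ with $\phi(1)=1$ such that the averages
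\[\frac1N\sum_{n=1}^N\phi(T^nS^{-n})\qquad(N\ge1)\]
have limit infimum zero and positive limit supremum.
\end{prop}

\begin{proof}\emph{Step 1.}\quad The common degree is not zero, because $K$ is nilpotent. Let $v:=TS^{-1}$, and let $L\le K$ be generated by the conjugates $S^ivS^{-i}$. Then $S$ and $T$ generate $L\rtimes\langle S\rangle$. Letting $t$ act as conjugation by $S$, we may identify $L/[L,L]$ with $\bbZ[t,t^{-1}]/J$ for some ideal $J$, so that $v$ corresponds to $1$. The element $T^nS^{-n}$ lies in $L$, and it corresponds to
\[\gamma_n:=1+t+\cdots+t^{n-1}.\]

Suppose that $J$ contains a power of $t^k-1$ for some $k\ge1$. Then the quotient of $L\rtimes\langle S^k\rangle$ by $[L,L]$ is nilpotent. Since $L$ is nilpotent, Hall's criterion~\cite{Hal58} shows that $L\rtimes\langle S^k\rangle$ is nilpotent, contrary to our assumption.

So no $t^k-1$ lies in the radical of $J$. That radical is an intersection of finitely many prime ideals. It follows that $\bbZ[t,t^{-1}]/J$ has a quotient $B$ that is an integral domain and in which $t$ is not a root of unity.

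\vspace{7pt}

\emph{Step 2.}\quad The field of fractions of $B$ has an absolute value for which $|t|>1$. If $t$ is transcendental over the prime field, use the degree. Otherwise the field is a number field, and we may use Kronecker's theorem.

Now $|\gamma_n|/|t|^n$ is bounded above and away from zero for $n\ge1$. So there is a $k\ge1$ such that
\begin{equation}\label{eq:lac}
|\gamma_{n'}|\ge3|\gamma_n|>0\qquad\hbox{whenever } n\ge1 \hbox{ and } n'\ge n+k.
\end{equation}
Let $M$ be the set of multiples of $k$ that lie in $\bigcup_{i\ge1}[(2i)!,(2i+1)!)$. Consider a non-empty sum $\pm\gamma_{n_1}\pm\gamma_{n_2}\pm\cdots\pm\gamma_{n_j}$ with $n_1>n_2>\dots>n_j$ in $M$. By~\eqref{eq:lac}, its absolute value lies between $\frac12|\gamma_{n_1}|$ and $\frac32|\gamma_{n_1}|$. So it is not zero, and it can equal $\gamma_n$ only if $|n-n_1|<k$.

\vspace{7pt}

\emph{Step 3.}\quad On the compact dual of the additive group of $B$, form the Riesz products
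\[\chi\mapsto\prod_{n\in M,\ n\le N}\big(1+\mathrm{Re}\,\chi(\gamma_n)\big).\]
By Step 2, these are probability densities. Their Fourier transforms are non-negative and increase with $N$, so they converge to a positive definite function $\psi:B\to[0,1]$ with $\psi(0)=1$. It satisfies $\psi(\gamma_n)\ge1/2$ if $n\in M$, and $\psi(\gamma_n)=0$ if $n$ is at distance at least $k$ from $M$.

Hence the averages of $\psi(\gamma_n)$ tend to zero along $N=(2i)!$, and are at least $1/(2k)-o(1)$ along $N=(2i+1)!$. Pull $\psi$ back to $L$, and extend it by zero to the rest of $G$. Both operations preserve positive definiteness, and the result is the required $\phi$.
\end{proof}

\begin{proof}[Proof of the theorem]
For part (i), suppose first that both degrees are non-zero. Let $a:=\deg T$ and $b:=\deg S$. Then $T^{-bj}S^{aj}\in K$ for every $j$, so Proposition~\ref{prop:pair} applies. If instead $\deg S=0$, say, then apply Proposition~\ref{prop:many} with $G_1=\langle T\rangle$, with $V$ the image of $K$, and with $v_1(n)=S^n$.

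Part (iii) is Proposition~\ref{prop:many} with $G_1=G$ and $V$ the image of $K$.

For part (ii), suppose first that $S$ and $T$ generate a virtually nilpotent group. Then $S^q$ and $T^q$ generate a nilpotent group for some $q\ge1$, and Walsh's theorem applies along each residue class modulo $q$.

Otherwise, let $\phi$ be given by Proposition~\ref{prop:bad}. Let $\mu$ be the centred Gaussian measure on $\bbR^G$ under which the coordinates $x_R$ and $x_{R'}$ have covariance $\phi(R'R^{-1})$. It is preserved by the action $(Rx)_{R'}:=x_{R'R}$. Let $f(x):=\sin x_1$, where $1$ is the identity of $G$. Then
\[\int f(S^nx)f(T^nx)\,d\mu(x)=e^{-1}\sinh\phi(T^nS^{-n}).\]
Since $z\le\sinh z\le2z$ on $[0,1]$, the averages of these integrals have limit infimum zero and positive limit supremum.
\end{proof}

\begin{rmk}
The classification of tuples stated after the theorem follows from parts (ii) and (iii). In each of those groups, $K$ is abelian and no non-trivial element of $K$ commutes with an element of non-zero degree. This prevents two distinct elements $S$ and $T$ of the same non-zero degree from generating a virtually nilpotent group. Indeed, suppose that group has a nilpotent normal subgroup of finite index. Its non-trivial normal subgroup $L$, defined as above, then either is finite or meets the centre of that nilpotent subgroup. In both cases a positive power of $S$ commutes with a non-trivial element of $L$.
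\end{rmk}

\begin{rmk}
In part (i), `nilpotent' cannot be weakened to `metabelian', and $\bbZ$ cannot be replaced by $\bbZ^2$. By part (ii), the group $\bbZ\wr\bbZ$ contains a divergent pair $S$, $T$ of degree one. This gives the divergent pair $(S,1)$, $(T,2)$ in $(\bbZ\wr\bbZ)\times\bbZ$, where degree means the last coordinate. It also lifts to a divergent pair in $\bbZ\wr\bbZ^2$ whose images in $\bbZ^2$ are $(1,0)$ and $(0,1)$.
\end{rmk}

\begin{rmk}
Proposition~\ref{prop:many} shows in particular that Walsh's theorem survives the addition of one factor $f(T^nx)$, where $T$ is any transformation that normalizes the nilpotent group.
\end{rmk}

Several questions remain. We do not know whether part (iii) holds for a nilpotent kernel when $k\ge3$. Nor do we classify the longer tuples in which elements of equal non-zero degree generate virtually nilpotent groups. Our argument gives neither almost sure convergence nor positivity of the limit. It would be interesting to know whether Szemer\'edi's theorem holds for the tuples in part (iii).

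Pairs whose images in an abelian quotient are independent seem to raise difficulties of another kind. Consider the affine maps $S:z\mapsto2z$ and $T:z\mapsto3z+1$ of $\bbZ[1/6]$. Any symmetric probability measure $\nu$ on the dual group that is invariant under multiplication by $3/2$ gives a Gaussian action with the correlations $\widehat\nu((3^n-1)/2)$. A convergence theorem for this one pair would make all of these sequences Ces\`aro convergent, a statement close to Furstenberg's problems about multiplication by $2$ and $3$.

\end{document}
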